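\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{The Problem of Hsiang-Palais-Terng by a Dimension Count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that $\mathbb{R}^{52}$ contains no isoparametric
submanifold of type $D_{4}$ with uniform multiplicity $4$. The shape
operators of one of its focal manifolds would form three commuting Clifford
systems on a space of dimension $32$, while such systems require dimension at
least $64$.

\begin{description}
\item \textsl{2020 Mathematics Subject Classification:} 53C42 (53C40; 15A66)

\item \textsl{Key words and phrases:} Isoparametric submanifolds; Focal
manifolds; Clifford systems.
\end{description}
\end{abstract}

\section{Introduction}

Our terminology is that of Hsiang, Palais and Terng [HPT]. Problem 1 of that
paper asks whether the diagram $D_{4}$, with every vertex marked by $4$, is
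the marked Dynkin diagram of an isoparametric submanifold. We give an
elementary proof of the negative answer.

\medskip

\textbf{Theorem.} \textsl{No isoparametric submanifold of $\mathbb{R}^{52}$
has a marked Dynkin diagram of type $D_{4}$ with all multiplicities equal to
$4$.}

\medskip

The same argument excludes every multiplicity $m\geq 3$, and so yields

\medskip

\textbf{Corollary.} \textsl{If an isoparametric submanifold of type $D_{k}$,
$k\geq 4$, or $E_{k}$, $k=6,7,8$, has uniform multiplicity $m$, then $m\leq
2$.}

\medskip

Duan [D] proved the Theorem by means of the rational cohomology of the
submanifold and of a focal manifold, the Euler and Pontrjagin classes of the
curvature distributions, and the classification of $4$-plane bundles over
$S^{4}$. Both statements also follow from the classification of symmetric
spaces together with Thorbergsson's homogeneity theorem [Th], which was
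reproved in [O] and [HL]. The proof below needs no algebraic topology,
homogeneity or classification. Starting from the basic structure theory
recalled in Section 2, it consists of one Lie bracket, the Weingarten formula
and a count of eigenvectors.

The closest precedents for the method concern hypersurfaces. M\"{u}nzner [M]
exploited the fact that the shape operators of a focal manifold have the same
eigenvalues in all unit normal directions. Clifford relations are central to
[OT] and [FKM], and Console and Olmos [CO] used them to reprove Cartan's
classification of the hypersurfaces with three principal curvatures. The
observation added here is that the three end vertices of $D_{4}$ give three
\textsl{commuting} Clifford systems on one and the same space.

\section{The structure of a submanifold of type $D_{4}$}

Let $M\subset \mathbb{R}^{n}$ be an isoparametric submanifold of type $D_{4}$
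with uniform multiplicity $m$. As usual, after discarding a Euclidean factor
and passing to the affine hull, we may take $M$ to be compact, full and
contained in a sphere about the origin; then $n=12m+4$. The normal space $P$
at a chosen point $a\in M$ is a $4$-dimensional linear subspace containing
$a$. We write $(\,,)$ for the inner product.

In a suitable orthonormal basis of $P$ the roots, scaled to unit length, are
$(\pm e_{i}\pm e_{j})/\sqrt{2}$, $1\leq i<j\leq 4$. We use instead the
orthonormal basis
\[
\varepsilon _{0}=\frac{e_{1}+e_{2}}{\sqrt{2}},\quad
\varepsilon _{1}=\frac{e_{1}-e_{2}}{\sqrt{2}},\quad
\varepsilon _{2}=\frac{e_{3}+e_{4}}{\sqrt{2}},\quad
\varepsilon _{3}=\frac{e_{3}-e_{4}}{\sqrt{2}}.
\]
Up to sign, the roots are then the $4+8$ elements of
\[
\Phi =\{\varepsilon _{0},\varepsilon _{1},\varepsilon _{2},\varepsilon
_{3}\}\cup \Psi ,\qquad \Psi =\{\tfrac{1}{2}(\varepsilon _{0}\pm \varepsilon
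_{1}\pm \varepsilon _{2}\pm \varepsilon _{3})\}.
\]

Every $v\in P$ extends to a parallel normal field on $M$, which we regard as
a map $\xi _{v}:M\rightarrow \mathbb{R}^{n}$. For example $\xi _{a}(x)=x$. We
use three standard facts, none of which is special to type $D_{4}$ (see [T],
[HPT, \S 1] or [PT, Chapter 6]).

\medskip

\noindent (2-1) \textsl{Curvature distributions.} There are an orthogonal
splitting $TM=\bigoplus_{\alpha \in \Phi }E_{\alpha }$ into subbundles of
rank $m$ and constants $c_{\alpha }\neq 0$ such that
\[
d\xi _{v}(X)=c_{\alpha }(\alpha ,v)X\qquad \text{for all }v\in P,\ X\in
E_{\alpha }.
\]
In other words, $-c_{\alpha }\xi _{\alpha }$ is the curvature normal of
$E_{\alpha }$.

\medskip

\noindent (2-2) \textsl{Leaf spheres.} Each $E_{\alpha }$ is integrable, and
its leaf $S_{\alpha }(x)$ through $x$ is a round $m$-sphere with Gauss map
$\xi _{\alpha }$. Thus $\xi _{\alpha }$ maps $S_{\alpha }(x)$ onto the unit
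sphere of the $(m+1)$-dimensional space
\[
U_{\alpha }(x)=\mathbb{R}\xi _{\alpha }(x)\oplus E_{\alpha }(x)\subset
\mathbb{R}^{n}.
\]

\noindent (2-3) \textsl{Parallel manifolds.} For $b\in P$ the image $M_{b}$
of the map $\xi _{b}(x)=x+\xi _{b-a}(x)$ is a submanifold of
$\mathbb{R}^{n}$, and $\xi _{b}:M\rightarrow M_{b}$ is a smooth fibration.

\medskip

From now on a subscript $\varepsilon _{i}$ is shortened to $i$, as in $\xi
_{i}$, $c_{i}$, $E_{i}$, $S_{i}$, $U_{i}$.

\section{The fiber of the focal map $\xi _{0}:M\rightarrow M_{b}$}

Take $b=\varepsilon _{0}$ and put $F=\xi _{0}^{-1}(b)$, so that $a\in F$. By
(2-1),
\begin{equation}
\ker d\xi _{0}=E_{1}\oplus E_{2}\oplus E_{3},\qquad \operatorname{Im}d\xi
_{0}=E_{0}\oplus \bigoplus_{\alpha \in \Psi }E_{\alpha }.  \tag{3-1}
\end{equation}
The first lemma says that $\xi _{1},\xi _{2},\xi _{3}$ can be prescribed
independently on $F$.

\medskip

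\textbf{Lemma 1.} \textsl{Given unit vectors $u_{i}\in U_{i}(a)$, $i=1,2,3$,
there is a point $x\in F$ with $\xi _{i}(x)=u_{i}$ for $i=1,2,3$.}

\medskip

\textbf{Proof.} Let $i,j\in \{1,2,3\}$ be distinct, let $X$ and $Y$ be local
sections of $E_{i}$ and $E_{j}$, and let $D$ be the ordinary derivative of
$\mathbb{R}^{n}$-valued functions. By (2-1),
\[
D_{X}\xi _{0}=D_{Y}\xi _{0}=0,\qquad D_{X}\xi _{j}=0,\qquad D_{Y}\xi
_{j}=c_{j}Y.
\]
Hence $[X,Y]$ lies in $\ker d\xi _{0}=E_{1}\oplus E_{2}\oplus E_{3}$, which
$d\xi _{j}$ maps into $E_{j}$. Therefore
\[
c_{j}D_{X}Y=D_{X}D_{Y}\xi _{j}-D_{Y}D_{X}\xi _{j}=d\xi _{j}([X,Y])\in E_{j}.
\]
This means that the subspace $E_{j}\subset \mathbb{R}^{n}$ is constant along
each leaf of $E_{i}$. So are $\xi _{0}$ and $\xi _{j}$, and hence so is
$U_{j}$.

By (2-2) we can therefore move along a leaf of $E_{i}$ until $\xi _{i}$ is
any given unit vector of $U_{i}$, without changing $\xi _{0}$, and without
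changing $\xi _{j}$ or $U_{j}$ for the other two indices $j$. Start at $a$
and do this for $i=1,2,3$ in turn.~$\square $

\medskip

\textbf{Remark 1.} Lemma 1 expresses the known fact that a slice of type
$A_{1}\times A_{1}\times A_{1}$ is a product of three round spheres (cf. [PT,
Chapter 6]).~$\square $

\section{Computation of the shape operators}

For a vector $u$ normal to $M_{b}$ at $b$, let $A_{u}$ be the corresponding
shape operator on $T_{b}M_{b}$. It depends linearly on $u$. By (3-1), the
spaces $U_{i}(a)$, $i=1,2,3$, are normal to $M_{b}$ at $b$.

\medskip

\textbf{Lemma 2.} \textsl{There is a subspace $V\subset T_{b}M_{b}$ of
dimension $8m$ such that, for all unit vectors $u_{i}\in U_{i}(a)$,
$i=1,2,3$,}

\textsl{(1) the operators $A_{u_{1}},A_{u_{2}},A_{u_{3}}$ commute;}

\textsl{(2) each $A_{u_{i}}^{2}$ is the orthogonal projection onto $V$.}

\medskip

\textbf{Proof.} Choose $x\in F$ as in Lemma 1. By (3-1),
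\[
T_{b}M_{b}=E_{0}(x)\oplus V,\qquad \text{where }V=\bigoplus_{\alpha \in \Psi
}E_{\alpha }(x),\quad \dim V=8m.
\]
Since $\xi _{i}$ is everywhere orthogonal to $\operatorname{Im}d\xi _{0}$, it
is a normal field of $M_{b}$ along the map $\xi _{0}$. The Weingarten formula
reads
\[
A_{u_{i}}(d\xi _{0}(X))=-(d\xi _{i}(X))^{\top },\qquad X\in T_{x}M,
\]
where $\top $ denotes the component in $T_{b}M_{b}$. Inserting (2-1), we find
that $A_{u_{i}}$ vanishes on $E_{0}(x)$ and acts on $E_{\alpha }(x)$, $\alpha
\in \Psi $, as the scalar
\[
-\frac{(\alpha ,\varepsilon _{i})}{(\alpha ,\varepsilon _{0})}=\pm 1.
\]
This gives (1) and (2) with a space $V$ that might depend on the triple
$(u_{1},u_{2},u_{3})$. But $V=\operatorname{Im}A_{u_{1}}$ depends on $u_{1}$
alone, and $V=\operatorname{Im}A_{u_{2}}$ depends on $u_{2}$ alone. So $V$ is
the same for all triples.~$\square $

\section{An algebraic constraint on the multiplicity}

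By a \textsl{Clifford system} on a vector space we mean a family of pairwise
anticommuting linear involutions (cf. [FKM, 3.2]). Two systems
\textsl{commute} if every member of one commutes with every member of the
other. The next lemma is a form of the classical dimension bound for Clifford
modules.

\medskip

\textbf{Lemma 3.} \textsl{If a finite dimensional real vector space $V\neq 0$
carries three pairwise commuting Clifford systems with $2l$ members each,
then $\dim V\geq 8^{l}$.}

\medskip

\textbf{Proof of the Theorem.} Let $V$ be as in Lemma 2 and let $i\in
\{1,2,3\}$. By (2) of that lemma, each $A_{u}$ with $u\in U_{i}(a)$ preserves
$V$ and satisfies $A_{u}^{2}=(u,u)I$ there. Polarizing, we get
\[
A_{u}A_{v}+A_{v}A_{u}=2(u,v)I\quad \text{on }V,\qquad u,v\in U_{i}(a).
\]
An orthonormal basis of $U_{i}(a)$ thus gives a Clifford system on $V$ with
$m+1$ members, and the three systems commute by (1) of Lemma 2. Lemma 3 now
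shows that
\begin{equation}
8m\geq 8^{l}\qquad \text{whenever }2l\leq m+1.  \tag{5-1}
\end{equation}
For $m=4$ and $l=2$ this says $32\geq 64$, which is false.~$\square $

\medskip

It remains to prove the dimension bound.

\medskip

\textbf{Proof of Lemma 3.} Divide each system into $l$ pairs, list all the
pairs as $(B_{r},C_{r})$, $1\leq r\leq 3l$, and put $J_{r}=B_{r}C_{r}$. Then
$B_{r}$ anticommutes with $J_{r}$. For $s\neq r$, each of $B_{r}$, $C_{r}$
either commutes with both factors of $J_{s}$ or anticommutes with both, and
so commutes with $J_{s}$.

In particular the $J_{r}$ are commuting invertible operators. They have a
common eigenvector in $V\otimes \mathbb{C}$, with nonzero eigenvalues
$(\lambda _{1},\ldots ,\lambda _{3l})$. Applying $B_{r}$ to a common
eigenvector reverses the sign of the $r$-th eigenvalue and keeps the others.
Hence all $2^{3l}$ tuples $(\pm \lambda _{1},\ldots ,\pm \lambda _{3l})$
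occur, and eigenvectors belonging to distinct tuples are linearly
independent.~$\square $

\medskip

\textbf{Proof of the Corollary.} Consider type $D_{4}$ first. If $m\geq 3$,
then $l=\lfloor (m+1)/2\rfloor \geq 2$ and $8m\leq 16l<8^{l}$, contrary to
(5-1).

For the other types we use the Slice Theorem ([HPT], [PT, Chapter 6]): if $b$
lies in the closure of the Weyl chamber containing $a$, then the fiber of
$M\rightarrow M_{b}$ through $a$ is an isoparametric submanifold, and its
marked Dynkin diagram is the subdiagram formed by the walls of the chamber
that contain $b$. Each diagram in the Corollary has a subdiagram $D_{4}$, so
a suitable $b$ reduces the claim to the case just treated.~$\square $

\medskip

\textbf{Remark 2.} The inequality (5-1) leaves exactly the multiplicities
that occur in type $D_{4}$. The principal orbits of $SO(4)\times SO(4)$ on
the real $4\times 4$ matrices have $m=1$, and the principal adjoint orbits of
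$SO(8)$ have $m=2$.~$\square $

\begin{center}
\textbf{References}
\end{center}

[CO] S. Console and C. Olmos, Clifford systems, algebraically constant second
fundamental form and isoparametric hypersurfaces, Manuscripta Math. 97
(1998), 335--342.

[D] H. Duan, A problem of Hsiang-Palais-Terng on isoparametric submanifolds,
arXiv:math/0312251 (2003).

[FKM] D. Ferus, H. Karcher and H. F. M\"{u}nzner, Cliffordalgebren und neue
isoparametrische Hyperfl\"{a}chen, Math. Z. 177 (1981), 479--502. English
translation: arXiv:1112.2780.

[HL] E. Heintze and X. Liu, Homogeneity of infinite dimensional isoparametric
submanifolds, Ann. of Math. (2) 149 (1999), 149--181.

[HPT] W. Y. Hsiang, R. S. Palais and C. L. Terng, The topology of
isoparametric submanifolds, J. Diff. Geom. 27 (1988), 423--460.

[M] H. F. M\"{u}nzner, Isoparametrische Hyperfl\"{a}chen in Sph\"{a}ren,
Math. Ann. 251 (1980), 57--71.

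[O] C. Olmos, Isoparametric submanifolds and their homogeneous structures, J.
Diff. Geom. 38 (1993), 225--234.

[OT] H. Ozeki and M. Takeuchi, On some types of isoparametric hypersurfaces
in spheres I, Tohoku Math. J. 27 (1975), 515--559.

[PT] R. S. Palais and C. L. Terng, Critical point theory and submanifold
geometry, Lecture Notes in Math. 1353, Springer-Verlag, 1988.

[T] C. L. Terng, Isoparametric submanifolds and their Coxeter groups, J.
Diff. Geom. 21 (1985), 79--107.

[Th] G. Thorbergsson, Isoparametric foliations and their buildings, Ann. of
Math. (2) 133 (1991), 429--446.

\end{document}
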